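\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\makeatletter
\@namedef{subjclassname@2020}{2020 Mathematics Subject Classification}
\makeatother

\title[Convex entire solutions of the K\"ahler--Einstein equation]
{Convex entire solutions of the K\"ahler--Einstein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32Q20, 35B08, 35J96}
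\keywords{K\"ahler--Einstein equation, convex entire solutions, Hessian
equations, toric metrics, dimension reduction}

\begin{document}
\begin{abstract}
We classify the convex entire solutions of the K\"ahler--Einstein equation
$\det(u_{i\bar j})=e^{-u}$ in $\C^n$. Each of them is smooth, depends on
exactly $n$ real linear variables, and is the toric solution attached to a
convex body with barycenter at the origin. No growth, periodicity or volume
condition is assumed. The result extends to real and complex Hessian
equations with a class of general nonlinearities. For real Hessian
equations, we also give a slicing argument which needs only an integrable
tail.
\end{abstract}
\maketitle

\section{Introduction}
The complex Monge--Amp\`ere equation
\begin{equation}\label{eq:KE}
 \det(u_{i\bar j})=e^{-u}\qquad\text{in }\C^n
\end{equation}
describes the K\"ahler--Einstein metrics of positive Ricci curvature on
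$\C^n$. If $\omega=i\,g_{j\bar l}\,dz^j\wedge d\bar z^l$ satisfies
$\operatorname{Ric}\omega=\omega$, then $u=-\log\det(g_{j\bar l})$ is a
potential of $\omega$ and solves \eqref{eq:KE}. For $n=1$, the function
$h=\frac12(\log2-u)$ solves the Liouville equation
\begin{equation}\label{eq:Liouville}
 -\Delta h=e^{2h}.
\end{equation}
Equation \eqref{eq:KE} has very many solutions, because one may pull back a
K\"ahler--Einstein metric of positive Ricci curvature by any locally
biholomorphic map defined on $\C^n$. This paper determines the solutions
which are \emph{convex} in the real sense. Equivalently, it determines the
metrics whose volume density is log-concave.

\subsection{Known classifications and the toric solutions}
In one complex variable, several global conditions are known to lead to
explicit formulas. Chen and Li \cite{CL} found the solutions of
\eqref{eq:Liouville} with finite area. Eremenko, Gui, Li and Xu \cite{EGLX}
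found those which are bounded above, and proved that a concave solution
with a maximum point depends on one real variable. Bergweiler, Eremenko and
Langley \cite{BEL} removed the assumption on the maximum and also treated
quasiconcave solutions. Their arguments rest on the meromorphic developing
map. Gui, Li, Wang and Xu \cite{GLWX} proved by real-variable methods that
concave solutions of the semilinear equation \eqref{eq:Liouville} are
one-dimensional in every $\R^N$.

For $n\ge2$, an Einstein metric need not have constant curvature, and there
is no developing map. There is, however, an infinite-dimensional family of
convex solutions. The function $u(z)=\Phi(z+\bar z)$ solves \eqref{eq:KE}
precisely when
\begin{equation}\label{eq:toric}
 \det D^2\Phi=e^{-\Phi}\qquad\text{in }\R^n.
\end{equation}
Wang and Zhu \cite{WZ} solved this equation for the polytopes of toric Fano
manifolds with vanishing Futaki invariant. Call a convex body
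$K\subset\R^n$ \emph{centered} if its barycenter is the origin. Berman and
Berndtsson \cite[Theorem~1.1]{BB} proved that, for each centered body $K$,
equation \eqref{eq:toric} has a smooth convex solution whose gradient is a
diffeomorphism onto the interior of $K$, and that this solution is unique up
to translation; see also \cite{CK}. We fix one such solution and denote it
by $\Phi_K$. A simplex gives the Fubini--Study metric in logarithmic
coordinates, and
\[
 \Phi_{[-1,1]}(s)=\log\bigl(2\cosh^2(s/2)\bigr).
\]

\subsection{The convexity problem in several complex variables}
In the toric theory, invariance under $n$ real translations is the
hypothesis, and convexity follows from plurisubharmonicity. The concavity
theorem of \cite{BEL} says that for $n=1$ this implication can be reversed.
Its counterpart in several variables is the question whether \emph{every
convex entire solution of \eqref{eq:KE} is toric}. We have not seen this
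question stated in print, and we know of no earlier result on it for
$n\ge2$.

The equation controls only the Hermitian part of the real Hessian. It is not
uniformly elliptic, and the interior Schauder estimates which are available
for limits of solutions of \eqref{eq:Liouville} cannot be applied to it. It
is therefore natural to work with weak solutions in the sense of Bedford and
Taylor \cite{BT}. The answer is affirmative in this class.

\begin{theorem}\label{thm:KE}
Let $n\ge1$. Every convex weak solution of \eqref{eq:KE} has the form
\begin{equation}\label{eq:form}
 u(z)=\Phi_K\bigl(2\re(Az)+b\bigr)-\log|\det A|^2,
\end{equation}
where $A\in GL_n(\C)$, $b\in\R^n$, and $K\subset\R^n$ is a centered convex
body. Conversely, every such function is a convex solution.
\end{theorem}

Thus a convex solution is smooth and globally Lipschitz, it attains its
minimum, and its real Hessian has rank $n$ at every point. We do not obtain
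the analogue of the quasiconcave classification in \cite{BEL}.

\subsection{General operators and nonlinearities}
The proof uses two properties of the complex determinant: it is a
divergence, and it is elliptic on a cone which contains the positive
definite matrices. Let $\cP$ be a real polynomial on the symmetric
$N\times N$ matrices, let $1\le k\le N$, and assume the following.
\begin{enumerate}
\item[(P1)] $\cP$ is a linear combination of $k\times k$ minors.
\item[(P2)] There is an open convex cone $\Gamma$, containing the positive
definite matrices, such that $\cP>0$ in $\Gamma$, $\cP=0$ on
$\partial\Gamma$, and the derivative $(\cP^{ij}(M))$ is positive definite
for every $M\in\Gamma$.
\end{enumerate}
The real Hessian operators $\sigma_k(D^2u)$ satisfy these conditions, with
$\Gamma$ the G\aa rding cone \cite{Garding,CNS}. So do the complex Hessian
operators $\sigma_k(u_{i\bar j})$, with $N=2n$. Indeed,
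$(u_{i\bar j})=B^*D^2u\,B$ for a constant complex matrix $B$, so (P1)
follows from the Cauchy--Binet formula. For (P2), take the preimage of the
Hermitian G\aa rding cone, and note that $B^*\xi\ne0$ for each real vector
$\xi\ne0$.

We consider the equation
\begin{equation}\label{eq:general}
 \cP(D^2u)=f(u)\qquad\text{in }\R^N.
\end{equation}
A convex function $u$ is a \emph{weak solution} if its mollifications
$u_\varepsilon$ satisfy $\cP(D^2u_\varepsilon)\to f(u)$ weakly as measures.
This includes classical solutions. For the Hessian operators it is the usual
notion \cite{BT,Blocki,TW}. Let $\Pi_E$ denote the orthogonal projection
onto a subspace $E$. We call a $k$-dimensional subspace \emph{admissible} if
$\cP(\Pi_E)>0$. For the real Hessian operators every such subspace is
admissible. For the complex ones the condition is $E\cap iE=\{0\}$.

\begin{theorem}\label{thm:general}
Let $\cP$ satisfy \textup{(P1)} and \textup{(P2)}, and let
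$f\in C^\infty(\R)$ satisfy
\begin{equation}\label{eq:assumptions}
 f>0,\qquad f'<0,\qquad \int_0^\infty s^{N-1}f(s)\dd s<\infty,\qquad
 \liminf_{s\to-\infty}\frac{f(s)}{|s|^k}>0.
\end{equation}
Then every convex weak solution of \eqref{eq:general} has the form
$u(x)=w(\Pi_Ex)$, where $E$ is an admissible $k$-dimensional subspace. The
function $w$ is smooth, tends to $+\infty$ at infinity, and satisfies
\begin{equation}\label{eq:reduced}
 D^2w>0,\qquad \cP(\Pi_E)\det D^2w=f(w)\qquad\text{in }E.
\end{equation}
\end{theorem}

For $f(s)=e^{-s}$, the convex entire solutions of each real or complex
$k$-Hessian equation are therefore described by centered convex bodies of
dimension $k$. For the Laplacian, one-dimensionality was proved in
\cite[Theorem~1.2]{GLWX} under the weaker tail condition $f(s)=o(s^{-1})$.

The real Hessian operators have an additional property: they dominate the
Monge--Amp\`ere operator of each $k$-dimensional slice. This gives a direct
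argument which also applies to supersolutions.

\begin{theorem}\label{thm:real}
Let $f\ge0$ be continuous, with
\begin{equation}\label{eq:real-tail}
 \int_0^\infty s^{k-1}f(s)\dd s<\infty.
\end{equation}
If $u\in C^2(\R^N)$ is convex and $\sigma_k(D^2u)\le f(u)$, then $u$ depends
on at most $k$ linear variables.
\end{theorem}

For $k=1$, this extends \cite[Theorem~1.3]{GLWX} from the plane to all
dimensions. The corresponding statement for the complex Monge--Amp\`ere
operator is false, however fast $f$ decays; see Example~\ref{ex:Siegel}.

\subsection{Mass comparison and the dimension-reduction argument}
Theorem~\ref{thm:general} is proved in two steps. In
Section~\ref{sec:coercive} we consider a solution which is invariant along a
subspace $L$ and tends to $+\infty$ in $E=L^\perp$. Its right-hand side has
finite integral over $E$. On the other hand, the solution lies above a
cone, and a cone has infinite $\cP$-mass when $\dim E>k$. A comparison of
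masses, of the kind used in pluripotential theory \cite{BT,Taylor}, forces
$\dim E=k$. The equation then becomes a real Monge--Amp\`ere equation, and
Caffarelli's theory gives smoothness.

In Section~\ref{sec:descent} we pass from an arbitrary convex solution $u$
to a solution $w\le u$ of this special type. Descent along recession
directions, a bound on the balls contained in a sublevel set, and instability
of the limit are the ingredients used for the Laplacian in \cite{GLWX}. There,
stability passes to the limit by $C^2$ convergence. Here the translates are
only known to converge locally uniformly. We therefore linearize at $w$
alone, and use Serrin's sweeping method to show that its instability keeps
any larger solution at a definite distance. This gives $u=w$.

Section~\ref{sec:scope} contains examples concerning the hypotheses, and
Section~\ref{sec:real} contains the proof of Theorem~\ref{thm:real}.

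\section{Comparison inequalities and convex preliminaries}
\label{sec:preliminaries}
Until the end of the proof of Theorem~\ref{thm:general}, we assume (P1),
(P2) and \eqref{eq:assumptions}. All convex functions are finite. A function
on a subspace $E$ is identified with its extension which is constant along
$E^\perp$. It is called \emph{coercive} on $E$ if it tends to $+\infty$ at
infinity in $E$.

Every positive semidefinite matrix $M$ belongs to $\overline\Gamma$. Hence
$\cP(M)\ge0$, and $M\in\Gamma$ whenever $\cP(M)>0$. Condition (P1) gives the
Piola and Euler identities
\begin{equation}\label{eq:Piola}
 \partial_j\cP^{ij}(D^2\varphi)=0,\qquad
 \cP^{ij}(D^2\varphi)\varphi_{ij}=k\,\cP(D^2\varphi)
\end{equation}
for smooth $\varphi$, where repeated indices are summed. It also gives the
following expansion.

\begin{lemma}\label{lem:expansion}
Let $e_1,\dots,e_N$ be an orthonormal basis, and let $E_J$ be the span of
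$\{e_a:a\in J\}$. Then
\begin{equation}\label{eq:expansion}
 \cP\Bigl(\sum_a\lambda_a\,e_a\otimes e_a\Bigr)
 =\sum_{|J|=k}\cP(\Pi_{E_J})\prod_{a\in J}\lambda_a.
\end{equation}
In particular, $\cP(\Pi_E)>0$ if and only if $E$ contains an admissible
subspace. If $\dim E=k$ and $M=\Pi_EM\Pi_E$, then
$\cP(M)=\cP(\Pi_E)\det(M|_E)$.
\end{lemma}

\begin{proof}
Minors are affine along matrices of rank one. The left side of
\eqref{eq:expansion} is thus affine in each $\lambda_a$ and homogeneous of
degree $k$. Its coefficients are found by taking $\lambda$ to be the
indicator function of $J$. They are nonnegative, and the other assertions
follow by choosing a basis adapted to $E$.
\end{proof}

We next record the equation in a form which is preserved by uniform limits.
Let $\cS$ be the class of convex functions $v$ on $\R^N$ with the following
property. If $O$ is a bounded open set, and $\varphi$ is smooth near
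$\overline O$ with $D^2\varphi\in\overline\Gamma$ in $O$, then
\begin{align}
 \int_O(\varphi-v)_+\bigl(\cP(D^2\varphi)-f(v)\bigr)\dd x&\le0
 &&\text{if $\varphi<v$ on }\partial O,\label{eq:super}\\
 \int_O(v-\varphi)_+\bigl(f(v)-\cP(D^2\varphi)\bigr)\dd x&\le0
 &&\text{if $\varphi>v$ on }\partial O.\label{eq:sub}
\end{align}

\begin{lemma}\label{lem:class}
The class $\cS$ contains the convex weak solutions of \eqref{eq:general}, and
is closed under translations and locally uniform limits. If $v\in\cS$ and
$\varphi$ is smooth near $x_0$, then the following hold.
\begin{enumerate}
\item[(i)] If $v-\varphi$ has a local minimum at $x_0$ and
$D^2\varphi(x_0)\in\Gamma$, then $\cP(D^2\varphi(x_0))\le f(v(x_0))$.
\item[(ii)] If $v-\varphi$ has a local maximum at $x_0$ and
$D^2\varphi(x_0)\ge0$, then $\cP(D^2\varphi(x_0))\ge f(v(x_0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a convex weak solution and put $g=\varphi-u_\varepsilon$. By
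\eqref{eq:Piola},
\[
 \cP(D^2\varphi)-\cP(D^2u_\varepsilon)=\partial_j(b^{ij}g_i),\qquad
 b^{ij}=\int_0^1\cP^{ij}(D^2u_\varepsilon+sD^2g)\dd s.
\]
The matrix $(b^{ij})$ is nonnegative because $\overline\Gamma$ is convex. If
$\varphi<u$ on $\partial O$, then $g_+$ has compact support in $O$ for small
$\varepsilon$, and
\[
 \int_Og_+\bigl(\cP(D^2\varphi)-\cP(D^2u_\varepsilon)\bigr)\dd x
 =-\int_{O\cap\{g>0\}}b^{ij}g_ig_j\dd x\le0.
\]
As $\varepsilon\to0$, the functions $g_+$ converge uniformly and their
supports stay in a compact subset of $O$. This proves \eqref{eq:super}.
Testing with $(-g)_+$ proves \eqref{eq:sub}. The closure properties are
immediate, since the boundary inequalities are strict.

Suppose that (i) fails. We may assume $\varphi(x_0)=v(x_0)$. Put
\[
 \widetilde\varphi=\varphi+\tau\bigl(\rho^2/2-|x-x_0|^2\bigr),
 \qquad O=B_\rho(x_0).
\]
For small $\tau$ and $\rho$, we have $D^2\widetilde\varphi\in\Gamma$ and
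$\cP(D^2\widetilde\varphi)>f(v)$ in $O$. Moreover, $\widetilde\varphi<v$ on
$\partial O$ and $\widetilde\varphi(x_0)>v(x_0)$. This contradicts
\eqref{eq:super}. For (ii), reverse the sign of $\tau$. The resulting
function is convex near $x_0$, and \eqref{eq:sub} applies.
\end{proof}

The next lemma is a standard fact about recession directions
\cite[Section~8]{Rock}; see also \cite[Lemma~2.1]{GLWX}.

\begin{lemma}\label{lem:recession}
Let $v$ be convex on a Euclidean space $E$. If $v$ is coercive, then
$v(y)\ge2\delta|y|-C$ for some $\delta,C>0$. Otherwise there is a unit vector
$e\in E$ such that $t\mapsto v(y+te)$ is nonincreasing for every $y\in E$.
\end{lemma}

\begin{proof}
In the first case, $v\ge v(0)+1$ on a sphere of some radius $R$, and
convexity gives $v(y)\ge v(0)+|y|/R$ outside it. In the second case, choose
$y_j$ with $|y_j|\to\infty$, $y_j/|y_j|\to e$ and $v(y_j)\le C$. For $t>0$
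and $\theta_j=t/|y_j|$, let $j\to\infty$ in
\[
 v\bigl((1-\theta_j)y+\theta_jy_j\bigr)\le(1-\theta_j)v(y)+\theta_jC.
\]
This gives $v(y+te)\le v(y)$.
\end{proof}

The last condition in \eqref{eq:assumptions} is needed only in the following
estimate. Together with the positivity of $f$, it implies
\[
 \mu:=\inf_{s<0}\frac{f(s)}{|s|^k}>0.
\]

\begin{lemma}\label{lem:ball}
If $v\in\cS$ is negative on a closed ball of radius $R$, then
$R^{2k}\le8^k\cP(I)/\mu$.
\end{lemma}

\begin{proof}
Assume that the ball is centered at the origin, and put $m=-v(0)>0$.
Convexity gives $v(x)\le-m+m|x|/R$ for $|x|\le R$. The function
$v-2m|x|^2/R^2$ is therefore smaller than its value at the origin when
$R/2<|x|\le R$. Its maximum over the ball is attained at a point $x_0$ with
$|x_0|\le R/2$, and there $v(x_0)\le-m/2$. By Lemma~\ref{lem:class}(ii),
\[
 \mu\,(m/2)^k\le f(v(x_0))\le(4m/R^2)^k\,\cP(I).\qedhere
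\]
\end{proof}

\section{Rigidity when the solution is coercive modulo lines}
\label{sec:coercive}
Suppose first that the only directions along which the solution fails to
grow are directions of invariance. Positivity of $f$ requires at least $k$
remaining variables. The decay of $f$ at $+\infty$ will allow at most $k$.

\begin{proposition}\label{prop:coercive}
Let $w\in\cS$ be invariant along a subspace $L$ and coercive on $E=L^\perp$.
Then $\dim E=k$, the subspace $E$ is admissible, and $w$ is a smooth solution
of \eqref{eq:reduced}. Moreover,
\begin{equation}\label{eq:finite-mass}
 \int_Ef(w)\dd y<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Write $x=(y,\ell)\in E\times L$, and let $r=\dim E$ and $d=\dim L$. The case
$r=0$ is allowed at this stage. By Lemma~\ref{lem:recession},
$w(y)\ge2\delta|y|-C$. Since $f$ is decreasing and $r\le N$, the integral
condition in \eqref{eq:assumptions} gives \eqref{eq:finite-mass}.

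\smallskip
\noindent\emph{At least $k$ variables.}
For large $\Lambda$, the function $w-\Lambda|y|^2$ has a local maximum with
$|y|<1$. Lemma~\ref{lem:class}(ii) gives $(2\Lambda)^k\cP(\Pi_E)>0$. By
Lemma~\ref{lem:expansion}, $E$ contains an admissible subspace $F$.

\smallskip
\noindent\emph{At most $k$ variables.}
Put $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\varphi(y)=\delta\langle y\rangle$.
With $\theta=y/|y|$, we have
\[
 D^2\varphi=\delta\langle y\rangle^{-1}\Pi_{E\cap\theta^\perp}
 +\delta\langle y\rangle^{-3}\,\theta\otimes\theta.
\]
This matrix is positive definite on $E$. Hence \eqref{eq:expansion} shows
that $D^2\varphi\in\Gamma$ everywhere, and that
\begin{equation}\label{eq:cone}
 \cP(D^2\varphi)\ge\delta^k\langle y\rangle^{-k}\,
 \cP(\Pi_{E\cap\theta^\perp}).
\end{equation}

Fix $t>0$, and choose $R$ so that $t+\varphi<w$ for $|y|\ge R$. Since
$\Gamma$ is open, $D^2\varphi-2\varepsilon\Pi_L\in\Gamma$ for $|y|\le R$ and
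all small $\varepsilon>0$. Apply \eqref{eq:super} to
$t+\varphi(y)-\varepsilon|\ell|^2$ on $\{|y|<R,\ |\ell|<R'\}$, where
$\varepsilon R'^2>\max(t+\varphi-w)$. The integration in $\ell$ is explicit:
\[
 \int_L(g-\varepsilon|\ell|^2)_+\dd\ell
 =c_d\,\varepsilon^{-d/2}g_+^\gamma,\qquad\gamma=1+\frac d2,\quad c_d>0.
\]
We cancel the factor $c_d\,\varepsilon^{-d/2}$ and let $\varepsilon\to0$ to
obtain
\[
 \int_E(t+\varphi-w)_+^\gamma\,\cP(D^2\varphi)\dd y
 \le\int_E(t+\varphi-w)_+^\gamma\,f(w)\dd y.
\]
Divide by $t^\gamma$ and let $t\to\infty$. As $\varphi-w$ is bounded above,
Fatou's lemma and \eqref{eq:finite-mass} give
\begin{equation}\label{eq:mass}
 \int_E\cP(D^2\varphi)\dd y\le\int_Ef(w)\dd y<\infty.
\end{equation}

Suppose $r>k$, and choose a unit vector $\theta_0\in E$ orthogonal to $F$.
Then $\cP(\Pi_{E\cap\theta_0^\perp})\ge\cP(\Pi_F)>0$. By continuity and
\eqref{eq:cone}, we have $\cP(D^2\varphi)\ge c\langle y\rangle^{-k}$ on an
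open cone in $E$. This contradicts \eqref{eq:mass}. Thus $E=F$.

\smallskip
\noindent\emph{Regularity.}
Apply Lemma~\ref{lem:class} to test functions of $y$ alone. By
Lemma~\ref{lem:expansion}, $w$ is a convex viscosity solution of
$\det D^2w=f(w)/\cP(\Pi_E)$ in $E$. The right-hand side is positive and
locally Lipschitz, so $w$ is also an Alexandrov solution
\cite[Proposition~1.7.1]{Gutierrez}.

Suppose that a supporting affine function agrees with $w$ at more than one
point. By Caffarelli's localization theorem \cite{Caf1}, the contact set has
no extreme point, and hence it contains a line. A coercive function cannot
be affine on a line. Thus $w$ is strictly convex. A strictly convex
Alexandrov solution with positive H\"older right-hand side is locally
$C^{2,\alpha}$ \cite{Caf2}. It follows that $D^2w>0$, and Schauder theory
gives $w\in C^\infty$.
\end{proof}

\section{Rigidity in the presence of recession directions}
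\label{sec:descent}
A general convex solution might decrease along a direction without being
constant along it. We first remove all such directions by taking limits. No
regularity of the intermediate functions is needed.

\begin{proposition}\label{prop:descent}
For each $u\in\cS$ there is a subspace $L$ such that
\begin{equation}\label{eq:inf}
 w(x)=\inf_{\ell\in L}u(x+\ell)
\end{equation}
is finite, belongs to $\cS$, and is coercive on $L^\perp$.
\end{proposition}

\begin{proof}
Among the subspaces for which \eqref{eq:inf} is finite and belongs to $\cS$,
choose $L$ of the largest dimension. The zero subspace shows that this is
possible. Suppose that $w$ is not coercive on $L^\perp$.
Lemma~\ref{lem:recession} gives a unit vector $e\perp L$ along which $w$ is
nonincreasing. Put
\[
 w_\infty(x)=\lim_{t\to+\infty}w(x+te)=\inf_{\ell\in L+\R e}u(x+\ell).
\]
If $w_\infty(x_1)=-\infty$ at some point, the inequality
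\[
 w(x+te)\le\tfrac12w(x_1+2te)+\tfrac12w(2x-x_1)
\]
shows that $w(\,\cdot+te)\to-\infty$ locally uniformly. Then $w$ is negative
on arbitrarily large balls, contrary to Lemma~\ref{lem:ball}.

Hence $w_\infty$ is finite. It is convex and therefore continuous, so the
convergence is locally uniform by Dini's theorem. By Lemma~\ref{lem:class},
$w_\infty\in\cS$. This contradicts the choice of $L$.
\end{proof}

Proposition~\ref{prop:coercive} applies to the function $w$ just
constructed. Although $D^2w$ has rank $k$, it belongs to $\Gamma$, since
$\cP(D^2w)=f(w)>0$. The linearized operator
\[
 \cL\psi=a^{ij}\psi_{ij}-f'(w)\psi,\qquad a^{ij}=\cP^{ij}(D^2w),
\]
is therefore locally uniformly elliptic in all $N$ variables. Its
coefficients are smooth and invariant along $L$, and $\partial_ja^{ij}=0$.
The next lemma says that $w$ is unstable.

\begin{lemma}\label{lem:unstable}
There are a ball $B\subset\R^N$ and a function
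$\Psi\in C^\infty(\overline B)$ such that $\Psi>0$ in $B$, $\Psi=0$ on
$\partial B$, and $\cL\Psi>0$ on $\overline B$.
\end{lemma}

\begin{proof}
The function $\eta=(t-w)_+$ is Lipschitz and has compact support in
$E=L^\perp$. By \eqref{eq:Piola} and \eqref{eq:finite-mass},
\[
 \int_Ea^{ij}\eta_i\eta_j\dd y=-\int_Ea^{ij}w_i\eta_j\dd y
 =k\int_E\eta\,f(w)\dd y=O(t)\qquad\text{as }t\to\infty.
\]
Since $f'<0$, we also have $\int_Ef'(w)\eta^2\dd y\le-ct^2$ for large $t$.
We may thus fix $t$ so that
\[
 Q:=\int_E\bigl(a^{ij}\eta_i\eta_j+f'(w)\eta^2\bigr)\dd y<0.
\]
Choose $\chi\in C_c^\infty(L)$ with $\int_L\chi^2=1$, and put
$\zeta(y,\ell)=\eta(y)\chi(\ell/R)$. If $L=\{0\}$, take $\zeta=\eta$. The
coefficients $a^{ij}$ are bounded on the support of $\zeta$, uniformly in
$R$. Hence, for large $R$,
\[
 \int_{\R^N}\bigl(a^{ij}\zeta_i\zeta_j+f'(w)\zeta^2\bigr)\dd x
 =R^{\dim L}\bigl(Q+O(R^{-1})\bigr)<0.
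\]

Let $B$ be a ball containing the support of $\zeta$. The first Dirichlet
eigenfunction $\psi>0$ of $-\cL$ in $B$ then satisfies $\cL\psi=\lambda\psi$
with $\lambda>0$. By Hopf's lemma, $\nabla\psi\ne0$ on $\partial B$. For
$\Psi=\psi+\tau\psi^2$, we compute
\[
 \cL\Psi=\psi\bigl(\lambda+\tau(2\lambda+f'(w))\psi\bigr)
 +2\tau a^{ij}\psi_i\psi_j.
\]
This is positive on $\overline B$ when $\tau>0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u$ be a convex weak solution, and let $L$ and $w$ be as in
Proposition~\ref{prop:descent}. In view of Proposition~\ref{prop:coercive},
it suffices to prove $u=w$. We know that $u\ge w$. Let $Z=\{u=w\}$.

\smallskip
\noindent\emph{The contact set is nonempty.}
Take $B$ and $\Psi$ from Lemma~\ref{lem:unstable}. Uniformly on $\overline B$,
\[
 \cP\bigl(D^2(w+\varepsilon\Psi)\bigr)-f(w+\varepsilon\Psi)
 =\varepsilon\cL\Psi+O(\varepsilon^2).
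\]
There is therefore $\varepsilon_0>0$ such that, for
$0<\varepsilon\le\varepsilon_0$,
\begin{equation}\label{eq:barrier}
 D^2(w+\varepsilon\Psi)\in\Gamma,\qquad
 \cP\bigl(D^2(w+\varepsilon\Psi)\bigr)>f(w+\varepsilon\Psi)
 \qquad\text{on }\overline B.
\end{equation}
Suppose $Z=\emptyset$. Fix $\ell\in L$ and put $v=u(\,\cdot+\ell)$, so that
$v>w$. Let $\varepsilon$ be the largest number in $(0,\varepsilon_0]$ for
which $w+\varepsilon\Psi\le v$ on $\overline B$. If
$\varepsilon<\varepsilon_0$, the two functions agree at some point. This
point lies in $B$, since $\Psi=0$ on $\partial B$. Then
Lemma~\ref{lem:class}(i) contradicts \eqref{eq:barrier}. Consequently,
\[
 u(\,\cdot+\ell)\ge w+\varepsilon_0\Psi\quad\text{in }B
 \qquad\text{for every }\ell\in L.
\]
This contradicts \eqref{eq:inf}.

\smallskip
\noindent\emph{The contact set is the whole space.}
We use Hopf's barrier. If $Z\ne\R^N$, there is a closed ball
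$\overline{B_\rho(x_*)}$ which meets $Z$ at exactly one point $x_0$, lying on
its boundary. Put
\[
 O=B_{\rho/2}(x_0),\qquad
 g(x)=e^{-\beta|x-x_*|^2}-e^{-\beta\rho^2}.
\]
For large $\beta$ we have $a^{ij}g_{ij}>0$ on $\overline O$. Hence, for small
$\varepsilon>0$,
\begin{equation}\label{eq:Hopf}
 D^2(w+\varepsilon g)\in\Gamma,\qquad
 \cP\bigl(D^2(w+\varepsilon g)\bigr)>f(w)\ge f(u)
 \qquad\text{on }\overline O.
\end{equation}
The function $u-w$ has a positive lower bound on
$\partial O\cap\overline{B_\rho(x_*)}$, and $g<0$ on the rest of $\partial O$.
Thus $u-w-\varepsilon g>0$ on $\partial O$ for small $\varepsilon$. This
function vanishes at $x_0$, so it has a minimum in $O$. At that point,
Lemma~\ref{lem:class}(i) contradicts \eqref{eq:Hopf}. Therefore $u=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
Apply Theorem~\ref{thm:general} with $N=2n$, $k=n$ and $f(s)=e^{-s}$. Every
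real linear map from $\C^n$ to $\R^n$ has the form $z\mapsto2\re(Az)$. Thus
$u(z)=w(2\re(Az))$, where $w$ is smooth and coercive on $\R^n$ and $D^2w>0$.
Since $u_{i\bar j}=A_{ai}\overline{A_{bj}}\,w_{ab}$, equation \eqref{eq:KE}
becomes
\begin{equation}\label{eq:change}
 |\det A|^2\det D^2w=e^{-w}.
\end{equation}
In particular, $A$ is invertible, and $\Phi=w+\log|\det A|^2$ solves
\eqref{eq:toric}.

The map $\nabla\Phi$ is a diffeomorphism onto the interior $G$ of the domain
of the Legendre transform of $\Phi$ \cite[Theorem~26.5]{Rock}. This is an open
convex set. As $\Phi$ grows at least linearly,
\[
 |G|=\int_{\R^n}\det D^2\Phi\dd y=\int_{\R^n}e^{-\Phi}\dd y<\infty.
\]
An open convex set of finite volume is bounded. Moreover,
\[
 \int_G\xi\dd\xi=\int_{\R^n}e^{-\Phi}\nabla\Phi\dd y
 =-\int_{\R^n}\nabla\bigl(e^{-\Phi}\bigr)\dd y=0.
\]
Hence $K=\overline G$ is a centered convex body. The uniqueness statement of
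\cite[Theorem~1.1]{BB} gives $\Phi=\Phi_K(\,\cdot+b)$, which is
\eqref{eq:form}. The converse follows from \eqref{eq:change}.
\end{proof}

The last paragraph applies equally to \eqref{eq:reduced} with $f(s)=e^{-s}$.
For any $\cP$ satisfying (P1) and (P2), the convex entire solutions of
$\cP(D^2u)=e^{-u}$ are therefore exactly the functions
\[
 u(x)=\Phi_K(\Pi_Ex+b)-\log\cP(\Pi_E),
\]
where $E$ is admissible, $b\in E$, and $K\subset E$ is a centered convex body.

\subsection{The role of the hypotheses}\label{sec:scope}
Convexity in Theorem~\ref{thm:KE} cannot be replaced by convexity of the
sublevel sets, or by a small negative lower bound for the Hessian.

\begin{example}
The Fubini--Study potential $(n+1)\log(1+|z|^2)-n\log(n+1)$ solves
\eqref{eq:KE}, and its sublevel sets are balls. Next, for $c\ge0$, consider
the planar solutions from \cite{EGLX}, written as
\[
 v_c(x+iy)=2\log\bigl(\sqrt{1+c^2}\,\cosh x+c\cos y\bigr)+\log2.
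\]
The function $u(z)=\sum_jv_c(z_j)$ solves \eqref{eq:KE} and satisfies
$D^2u\ge-CcI$ for small $c$. For $c>0$ it is not invariant along any line.
\end{example}

Some decay of $f$ at $+\infty$ is necessary, and the power in
\eqref{eq:real-tail} cannot be lowered. For $k=1$, the next example appears
in \cite{GLWX}. We do not claim that the power $N-1$ in
\eqref{eq:assumptions} is optimal.

\begin{example}
If $k<N$, the strictly convex function $u=(1+|x|^2)^{1/2}$ satisfies
\[
 \sigma_k(D^2u)=\binom{N-1}{k}u^{-k}+\binom{N-1}{k-1}u^{-k-2}.
\]
\end{example}

For the complex equation, decay at $+\infty$ is not sufficient by itself.

\begin{example}\label{ex:Siegel}
Let $n\ge2$, and let $f$ be smooth, positive and integrable on $\R$, for
instance $f(s)=e^{-s^2}$. Let $\phi$ solve
\[
 \phi'=\Bigl(1+(n+1)\int_{-\infty}^{\phi}f(s)\dd s\Bigr)^{1/(n+1)}.
\]
Then $\phi$ is defined on $\R$, is increasing and convex, and satisfies
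$(\phi')^{n-1}\phi''=f(\phi)$. The function
\[
 u(z)=\phi\bigl(z_n+\bar z_n+|z_1|^2+\dots+|z_{n-1}|^2\bigr)
\]
is convex, and $\det(u_{i\bar j})=(\phi')^{n-1}\phi''=f(u)$. It depends on
$2n-1>n$ real linear variables.
\end{example}

\section{Real Hessian equations: a proof by slicing}\label{sec:real}
For a positive semidefinite matrix $M$, the quantity $\sigma_k(M)$ is a sum
of nonnegative principal minors in any orthonormal basis. Hence
\begin{equation}\label{eq:slice}
 \det(M|_F)\le\sigma_k(M)\qquad\text{whenever }\dim F=k.
\end{equation}
We apply this on a distant slice, where the right-hand side of the equation
is small but the gradient still covers a fixed ball.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $G$ be the convex hull of $\nabla u(\R^N)$, and let $E$ be the linear
subspace parallel to its affine hull. For each $\xi\in G$, the function
$u-\xi\cdot x$ is bounded below and depends only on $\Pi_Ex$. Fix $\xi_0$ in
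the relative interior of $G$. Using the vertices of a simplex in $G$ around
$\xi_0$, we find $\delta,C>0$ such that
\begin{equation}\label{eq:lower}
 u(x)\ge\xi_0\cdot x+\delta|\Pi_Ex|-C.
\end{equation}
The conclusion holds if $\dim E<k$, or if $\dim E=k$ and $\xi_0\in E$. We
exclude the two remaining cases.

Suppose that $\dim E=k$ and $\xi_0\notin E$. Let $e\ne0$ be the component of
$\xi_0$ orthogonal to $E$. Then $u(x+te)=u(x)+t|e|^2$, and so
\[
 \det\bigl(D^2u(x)|_E\bigr)\le f\bigl(u(x)+t|e|^2\bigr)
 \qquad\text{for all }t\in\R.
\]
By \eqref{eq:real-tail}, $\inf f=0$. Thus the gradient of $u|_E$ has zero
Jacobian everywhere. By \eqref{eq:lower}, its image contains a ball in $E$.
This contradicts the area formula.

Suppose that $\dim E>k$. We may then assume $\xi_0\ne0$. Choose a
$k$-dimensional subspace $F\subset E\cap\xi_0^\perp$, and put
$v(y)=u(t\xi_0+y)$ for $y\in F$. By \eqref{eq:slice} and \eqref{eq:lower},
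\[
 \det D^2v\le f(v),\qquad v(y)\ge m+\delta|y|,\qquad m=t|\xi_0|^2-C.
\]
In particular, $\nabla v(F)$ contains the open ball $B_\delta$ of $F$. Take
$t$ so large that $m>0$. For $s>\min v$, the level set $\{v=s\}$ bounds a
convex subset of $B_{s/\delta}$. Its $(k-1)$-dimensional measure is therefore
at most $C_k(s/\delta)^{k-1}$. The area and coarea formulas give
\begin{align*}
 \int_{B_\delta}|\xi|\dd\xi
 &\le\int_F|\nabla v|\det D^2v\dd y
 \le\int_F|\nabla v|\,f(v)\dd y\\
 &\le C_k\,\delta^{1-k}\int_m^\infty s^{k-1}f(s)\dd s.
\end{align*}
The left side is positive and independent of $t$. The right side tends to
zero as $t\to\infty$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT}
E.~Bedford and B.~A.~Taylor,
\emph{The Dirichlet problem for a complex Monge--Amp\`ere equation},
Invent. Math. \textbf{37} (1976), 1--44.
\bibitem{BEL}
W.~Bergweiler, A.~Eremenko and J.~K.~Langley,
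\emph{On conformal metrics of constant positive curvature in the plane},
J. Math. Phys. Anal. Geom. \textbf{19} (2023), no.~1, 59--73.
\bibitem{BB}
R.~J.~Berman and B.~Berndtsson,
\emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric
log Fano varieties},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{22} (2013), no.~4, 649--711.
\bibitem{Blocki}
Z.~B{\l}ocki,
\emph{Weak solutions to the complex Hessian equation},
Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), no.~5, 1735--1756.
\bibitem{Caf1}
L.~A.~Caffarelli,
\emph{A localization property of viscosity solutions to the Monge--Amp\`ere
equation and their strict convexity},
Ann. of Math. (2) \textbf{131} (1990), no.~1, 129--134.
\bibitem{Caf2}
L.~A.~Caffarelli,
\emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere
equation},
Ann. of Math. (2) \textbf{131} (1990), no.~1, 135--150.
\bibitem{CNS}
L.~Caffarelli, L.~Nirenberg and J.~Spruck,
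\emph{The Dirichlet problem for nonlinear second order elliptic equations,
III: Functions of the eigenvalues of the Hessian},
Acta Math. \textbf{155} (1985), 261--301.
\bibitem{CL}
W.~Chen and C.~Li,
\emph{Classification of solutions of some nonlinear elliptic equations},
Duke Math. J. \textbf{63} (1991), no.~3, 615--622.
\bibitem{CK}
D.~Cordero-Erausquin and B.~Klartag,
\emph{Moment measures},
J. Funct. Anal. \textbf{268} (2015), no.~12, 3834--3866.
\bibitem{EGLX}
A.~Eremenko, C.~Gui, Q.~Li and L.~Xu,
\emph{Rigidity results on Liouville equation},
Comm. Anal. Geom. \textbf{33} (2025), no.~1, 163--184.
\bibitem{Garding}
L.~G\aa rding,
\emph{An inequality for hyperbolic polynomials},
J. Math. Mech. \textbf{8} (1959), 957--965.
\bibitem{GLWX}
C.~Gui, Q.~Li, C.~Wang and L.~Xu,
\emph{Concave entire solutions of the Liouville equation},
arXiv preprint (October 2026).
\bibitem{Gutierrez}
C.~E.~Guti\'errez,
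\emph{The Monge--Amp\`ere equation},
Birkh\"auser, Boston, 2001.
\bibitem{Rock}
R.~T.~Rockafellar,
\emph{Convex analysis},
Princeton University Press, Princeton, 1970.
\bibitem{Taylor}
B.~A.~Taylor,
\emph{An estimate for an extremal plurisubharmonic function on $\C^n$},
in \emph{S\'eminaire d'Analyse P.~Lelong--P.~Dolbeault--H.~Skoda},
Lecture Notes in Math. \textbf{1028}, Springer, Berlin, 1983, 318--328.
\bibitem{TW}
N.~S.~Trudinger and X.-J.~Wang,
\emph{Hessian measures I},
Topol. Methods Nonlinear Anal. \textbf{10} (1997), no.~2, 225--239.
\bibitem{WZ}
X.-J.~Wang and X.~Zhu,
\emph{K\"ahler--Ricci solitons on toric manifolds with positive first Chern
class},
Adv. Math. \textbf{188} (2004), no.~1, 87--103.
\end{thebibliography}
\end{document}
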